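# A short proof of the Anantharam–Baccelli theorem on capacity and error exponents of point processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anantharam and Baccelli found the capacity of a stationary point process under stationary ergodic additive noise, and bounded the error exponent in terms of the rate function of the noise entropy spectrum. We derive both the exponent and the achievability of capacity from one elementary inequality. The proof uses no volume asymptotics, no form of Varadhan's lemma and no convex duality. It needs only the large deviation upper bound on half-lines, with no regularity of the rate function.

## 1. The theorem

Let $\mu$ be a stationary simple point process in $\mathbb R^n$ with intensity $\lambda\in(0,\infty)$. A *decoder* is a family of disjoint measurable cells $(C_x)_{x\in\mu}$, jointly stationary with $\mu$. The noise $D$ is independent of both and has density $f$. The error probability is
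$$p_e=\mathbb P^0(D\notin C_0),$$
where $\mathbb P^0$ is the Palm probability.

A decoder is *maximum likelihood* (ML) if $y\in C_x$ whenever $f(y-x)>f(y-x')$ for all other $x'\in\mu$. The remaining $y$ may be assigned by any stationary rule, for example to a nearest point.

We write $|A|$ for Lebesgue measure and use two basic facts about Palm probabilities [11, Ch. 9].

- *Campbell's formula.* For measurable $g\ge0$,
$$\mathbb E\sum_{x\in\mu}g(x,C_x-x)=\lambda\int \mathbb E^0 g(x,C_0)\,dx.$$
- *Slivnyak's theorem.* If $\mu$ is Poisson, then under $\mathbb P^0$ the points other than $0$ form a Poisson process of intensity $\lambda$.

Now let $D=D^n=(\mathcal D_1,\dots,\mathcal D_n)$, where $(\mathcal D_i)$ is a real stationary ergodic process. Assume that $D^n$ has a density $f_n$ with finite differential entropy $H_n$, and that $H_n/n\to h\in\mathbb R$. The *entropy spectrum* is the law of
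$$U_n=-\tfrac1n\ln f_n(D^n).$$

**Theorem.** *Let the intensity in dimension $n$ be $e^{-nr_n}$.*

*(a) If $\limsup r_n<h$, then $p_e\to1$ for all point processes and all decoders.*

*(b) If $\liminf r_n>h$, then $p_e\to0$ for Poisson processes with ML decoding.*

*(c) Suppose that $I:\mathbb R\to[0,\infty]$ satisfies*
$$\limsup_{n\to\infty}\tfrac1n\ln\mathbb P(U_n\ge s)\le-\inf_{u\ge s}I(u)\qquad\text{for all }s\in\mathbb R.\tag{1}$$
*Put $J(u)=\sup_{s\le u}(s-I(s))$. Then, for Poisson processes with $r_n=r$ and ML decoding,*
$$\liminf_{n\to\infty}-\tfrac1n\ln p_e\ \ge\ \Phi(r):=\inf_u\big\{I(u)+(r-J(u))^+\big\}.$$

Parts (a) and (b) also hold along subsequences, with the same proofs.

With $r=h+\ln\alpha$, this is the main result of Anantharam and Baccelli [1, §4; Theorems 1-sen, 2-sen and 4-sen-Poisson]. They assume a full large deviation principle (LDP) with a good convex rate function $I$, which implies (1). Since the Poisson process is ergodic, (c) also bounds their optimal exponent $\underline\eta(\alpha)$, for which $p_e$ is minimized over all ergodic processes and decoders.

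## 2. Previous proofs and what is new

The white Gaussian case is due to Poltyrev [13] and was refined by Ingber, Zamir and Feder [10]. The only proof of the general theorem that I know is that of [1]. Comparisons and numbering below refer to its arXiv version.

That proof of (c) has four steps:

1. It bounds $p_e$ by an integral involving the volumes $W_n(u)=|\{f_n\ge e^{-nu}\}|$.
2. It finds their growth rate $J$ by extending Varadhan's lemma to semicontinuous functions that take the value $-\infty$.
3. It proves that $J$ is upper semicontinuous.
4. It verifies the local uniformity hypothesis of a second theorem of Varadhan, for integrands depending on $n$, and applies that theorem.

Achievability of capacity is proved separately there, with a typicality decoder.

There are two well-known short arguments in coding theory, and neither gives (c) as it stands.

- Threshold or typicality decoding gives capacity, but its exponent is strictly smaller, already for Gaussian noise [10].
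- Gallager's method [6] gives $p_e\le\lambda^\rho\big(\int f^{1/(1+\rho)}\big)^{1+\rho}$ for $0\le\rho\le1$. To reach (c), one must deduce the growth of these integrals from the LDP and then match the two formulas by convex duality. For finite alphabets the first step is in [9]; see [4, 12] for the corresponding channel exponents. In $\mathbb R^n$ it also requires a tail estimate or a truncation. Indeed, mixing a heavy-tailed density into $f_n$ with weight $e^{-n^2}$ can make the integrals infinite for all $\rho>0$ without changing the LDP.

**What is new** is the following proof. We cut the noise at a single level, $U_n=r+a$, where $a$ is the exponent to be proved. At this level both kinds of error are controlled by the expectation of one bounded function of $U_n$. The inequality $a\le\Phi(r)$, rearranged, is exactly what bounds that expectation. Consequently no optimization problem has to be solved, and the only property of $J$ that we use is $J(u)\ge u-I(u)$. The same bound with $a=0$ gives (b).

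The individual devices are classical. They are the clipped union bound (see [14]), splitting on a good noise region [5, 10, 13], Bhattacharyya's inequality $\min(p,q)\le\sqrt{pq}$, and slicing the spectrum (see [8]). The proof of (a) is essentially that of [1]. Lemma 2 is also classical, and is proved here only to keep the paper self-contained.

Section 3 is the complete proof of the theorem. Section 4 gives short proofs of the two companion results announced in [1, §4], on power constraints and Matérn processes. It also shows that (c) is an equality under a full LDP.

## 3. Proof

**Lemma 1.** *For a Poisson process of intensity $\lambda$ with ML decoding, and any $t>0$,*
$$p_e\le m+\frac\lambda t\,m^2,\qquad\text{where}\quad m=\int\min\big(f,\sqrt{tf}\,\big).$$

*Proof.* Given $D=z$, an error requires a point $x\ne0$ with $f(z-x)\ge f(z)$. By Slivnyak's theorem and the union bound,
$$p_e\le\int f(z)\,\min\big(1,\ \lambda\,|\{w:f(w)\ge f(z)\}|\big)\,dz.\tag{2}$$
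Use the first entry of the minimum where $f(z)<t$, and the second elsewhere. When $f(w)\ge f(z)$ we have $f(z)\le\sqrt{f(z)f(w)}$. Hence
$$p_e\le\int_{f<t}f+\lambda\iint_{f(w)\ge f(z)\ge t}f(z)\,dw\,dz\le\int_{f<t}f+\frac\lambda t\Big(\int_{f\ge t}\sqrt{tf}\Big)^2.$$
Both integrals on the right are at most $m$. ∎

Take $\lambda=e^{-nr}$ and $t=e^{-n(r+a)}$. Since $m=\mathbb E\min\big(1,\sqrt{t/f(D)}\big)$, the lemma reads
$$p_e\le m_n+e^{na}m_n^2,\qquad m_n=\mathbb E\,e^{-nY_n},\qquad Y_n=\tfrac12(r+a-U_n)^+.\tag{3}$$

### Proof of (c)

We may assume $\Phi(r)>0$. Fix a finite $a$ with $0<a\le\Phi(r)$.

Since $J(u)\ge u-I(u)$, every $u$ satisfies $a\le I(u)+(r-u+I(u))^+$. So either $a\le I(u)$ or $a\le r-u+2I(u)$. In both cases
$$I(u)\ge a-\tfrac12(r+a-u)^+.$$
For $y\ge0$, the event $\{Y_n\le y\}$ is the event $\{U_n\ge r+a-2y\}$, and we have just shown that $I\ge a-y$ on that half-line. By (1), for each fixed $y\ge0$,
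$$\mathbb P(Y_n\le y)\le e^{-n(a-y)+o(n)}.$$
Cut $[0,a]$ into $k$ intervals of length $\delta=a/k$. Then
$$m_n\le e^{-na}+\sum_{j=1}^k e^{-n(j-1)\delta}\,\mathbb P(Y_n\le j\delta)\le e^{-n(a-\delta)+o(n)}.$$
As $k$ is arbitrary, $m_n\le e^{-na+o(n)}$. Now (3) gives $p_e\le e^{-na+o(n)}$. ∎

### Proof of (a) and (b)

We need the weak form of the Shannon–McMillan–Breiman theorem for densities (see [2] for the strong form). The proof is the usual Markov approximation.

**Lemma 2.** *$U_n\to h$ in $L^1$.*

*Proof.* Fix $k$, and let $p$ be a conditional density of $\mathcal D_{k+1}$ given $D^k$. For $n>k$ define the probability density
$$q_n(x)=f_k(x_1,\dots,x_k)\prod_{i=k+1}^n p(x_i\mid x_{i-k},\dots,x_{i-1}).$$
By the ergodic theorem, $V_n=-\frac1n\ln q_n(D^n)$ tends to $H_{k+1}-H_k$ in $L^1$. Since $(\ln x)^+\le x$,
$$\mathbb E(U_n-V_n)^+\le\tfrac1n\,\mathbb E\,\frac{q_n(D^n)}{f_n(D^n)}\le\tfrac1n.$$
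Thus $\limsup_n\mathbb E(U_n-h)^+\le(H_{k+1}-H_k-h)^+$. The infimum of the right side over $k$ is $0$, because $H_k/k\to h$. So $\mathbb E(U_n-h)^+\to0$. Together with $\mathbb EU_n\to h$, this proves the lemma. ∎

*Proof of (b).* Take $a=0$ and $r=r_n$ in (3). Since $m_n\le1$,
$$p_e\le2\,\mathbb E\exp\big(-\tfrac n2(r_n-U_n)^+\big).$$
This tends to $0$ by Lemma 2 and bounded convergence. ∎

*Proof of (a).* The cells are disjoint, so Campbell's formula gives
$$\lambda\,\mathbb E^0|C_0|=\mathbb E\sum_{x\in\mu}\mathbf 1\{0\in C_x\}\le1.$$
Choose $s$ with $\limsup r_n<s<h$. Splitting according to whether $f_n>e^{-ns}$,
$$1-p_e=\mathbb E^0\int_{C_0}f_n\le\mathbb P(U_n<s)+e^{-ns}e^{nr_n}\longrightarrow0.\qquad∎$$

## 4. Companion results

### 4.1 Power constraints

Let $B$ be the ball of radius $\sqrt{nP}$ about $0$. Let $\varepsilon_n(R,P)$ be the infimum of the average error probability over codes with at least $e^{nR}$ codewords, all in $B$. Put $\underline{\mathcal E}(R,P)=\liminf_n-\frac1n\ln\varepsilon_n(R,P)$.

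**Proposition 3.** *Let $R<\frac12\ln(2\pi eP)-r$. For all large $n$, every stationary process of intensity $e^{-nr}$ and every decoder satisfy $\varepsilon_n(R,P)\le2p_e$.*

*Proof.* Let $M=e^{nR}$, and let $N$ be the number of points of $\mu$ in $B$. When $N\ge M$, these points and their cells form an admissible code. Therefore
$$\sum_{x\in\mu\cap B}\mathbb P(x+D\notin C_x\mid\mu,C)\ge\varepsilon_nN\,\mathbf 1\{N\ge M\}\ge\varepsilon_n(N-M).$$
Taking expectations and using Campbell's formula gives $\lambda|B|\,p_e\ge\varepsilon_n(\lambda|B|-M)$. Since $|B|=(2\pi eP)^{n/2}e^{o(n)}$, we have $\lambda|B|\ge2M$ for large $n$. ∎

Suppose the noise is centered with variance $\sigma^2$. Gaussians maximize entropy at a given second moment, so the Shannon capacity satisfies $C_P\le\frac12\ln(2\pi e(P+\sigma^2))-h$. Applying the proposition with $r=h+\ln\beta$ gives
$$\underline{\mathcal E}\Big(C_P-\ln\alpha-\tfrac12\ln\big(1+\sigma^2/P\big),\,P\Big)\ge\underline\eta(\beta)\qquad\text{for all }1<\beta<\alpha.$$
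Letting $\beta\uparrow\alpha$ gives the statement in [1, §4]. For fixed $\beta<\alpha$, the proposition also applies to $R=\frac12\ln(2\pi eP)-h-\ln\alpha$, and to $R=C_P-\ln\alpha$ when $P$ is large. These cases give the other two assertions of [1, Theorem 5-sen].

### 4.2 Matérn processes

Let $K=-K$ have finite volume. From a Poisson process of intensity $\lambda$, keep each point $x$ that has no other point in $x+K$. By Slivnyak's theorem the result has intensity $\lambda e^{-\lambda|K|}$. Under its Palm law, the points other than $0$ are a subset of a Poisson process of intensity $\lambda$ on $K^c$. The union bound for ML decoding therefore gives
$$p_e\le\int f(z)\min\big(1,\ \lambda\,|\{x\notin K:f(z-x)\ge f(z)\}|\big)\,dz.\tag{4}$$
For even $f$ and $K=\{f>e^{-n\xi}\}$, this is [1, Theorem 3-sen-Matérn], by the same argument. Since (4) implies (2), parts (b) and (c) hold for these processes too, with $\lambda$ the intensity before thinning.

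The two explicit expurgated exponents of [1] follow from (4) without computing volumes of intersections of balls. Let $\lambda=e^{-nh}\alpha^{-n}$ and $0<\beta<\alpha$, and normalize the scale of the noise. In both cases below $\lambda|K|\le(\beta/\alpha)^n\to0$, so the thinned intensity is asymptotic to $\lambda$.

**Standard Gaussian noise, $\alpha\ge2$.** Here $\lambda=(2\pi e\alpha^2)^{-n/2}$. Take $K=\{\|x\|_2<\beta\sqrt n\}$. The Gaussian tail bound gives $\mathbb P(\|D-x\|_2\le\|D\|_2)\le e^{-\|x\|_2^2/8}$. For $x\notin K$,
$$\frac{\|x\|_2^2}8\ge\frac{\|x\|_2^2}{2\alpha^2}+\Big(\frac18-\frac1{2\alpha^2}\Big)\beta^2n\ge\frac{\|x\|_2^2}{2\alpha^2}+\frac{\beta^2n}8-\frac n2.$$
So (4) gives
$$p_e\le\lambda\int_{K^c}e^{-\|x\|_2^2/8}\,dx\le e^{-n\beta^2/8}.$$
As $\beta\uparrow\alpha$, the exponent tends to Poltyrev's $\alpha^2/8$.

**Symmetric exponential noise, $\alpha\ge4$.** Here $f(z)=2^{-n}e^{-\|z\|_1}$ and $\lambda=(2e\alpha)^{-n}$. Take $K=\{\|x\|_1<\beta n\}$, and put $w=z-x$ in (4). The conditions $\|w\|_1\le\|z\|_1$ and $x\notin K$ force $\|z\|_1\ge\beta n/2$. Hence
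$$\|z\|_1\ge\tfrac2\alpha\big(\|z\|_1+\|w\|_1\big)+\big(1-\tfrac4\alpha\big)\tfrac{\beta n}2\ge\tfrac2\alpha\big(\|z\|_1+\|w\|_1\big)+\tfrac{\beta n}2-2n.$$
Since $\int e^{-2\|z\|_1/\alpha}dz=\alpha^n$,
$$p_e\le\lambda\,2^{-n}\alpha^{2n}e^{2n-\beta n/2}=(e\alpha/4)^ne^{-\beta n/2}.$$
As $\beta\uparrow\alpha$, the exponent tends to $\alpha/2-\ln\alpha-1+2\ln2$, as in [1, (113)].

For smaller $\alpha$, the exponents stated in [1] for these two noises are those given by (c).

### 4.3 The exponent in (c) is exact

The next statement is the analogue of Gallager's theorem that the random coding bound is tight for the average code [7].

**Proposition 4.** *If $U_n$ satisfies an LDP with rate function $I$, then $-\frac1n\ln p_e\to\Phi(r)$ for Poisson processes of intensity $e^{-nr}$ with ML decoding. No other decoder gives a larger exponent for these processes.*

*Proof.* We first show that
$$\Phi(r)=\inf_u\max\{I(u),\ r-u+2I(u)\}.\tag{5}$$
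(This corresponds to the familiar finite-alphabet form of the exponent [3].) By definition, $\Phi(r)$ is the infimum of $I(u)+(r-s+I(s))^+$ over all pairs $s\le u$. If $I(s)\le I(u)$, replace $u$ by $s$. Otherwise replace $s$ by $u$. Neither move increases the expression, which proves (5).

Fix $\delta>0$ and $u$ with $I(u)<\infty$. Let
$$S=\{z:\ e^{-n(u+\delta)}<f_n(z)<e^{-n(u-\delta)}\}.$$
The LDP lower bound gives
$$|S|\ge e^{n(u-\delta)}\,\mathbb P(D\in S)\ge e^{n(u-\delta-I(u))-o(n)}.$$
The number $N$ of points of $\mu$ in $-S$ is Poisson with finite mean $v=\lambda|S|$. The origin lies in at most one cell. So for any decoder, Campbell's formula gives
$$\lambda p_e=\mathbb E\sum_{x\in\mu}f_n(-x)\,\mathbf 1\{0\notin C_x\}\ge e^{-n(u+\delta)}\,\mathbb E(N-1)^+.$$
We have $\mathbb E(N-1)^+=v-1+e^{-v}\ge\frac13\min(v,v^2)$, by Taylor's formula for $v\le1$ and by convexity for $v\ge1$. Therefore
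$$\limsup_{n\to\infty}-\tfrac1n\ln p_e\le\max\{I(u),\ r-u+2I(u)\}+3\delta.$$
Let $\delta\to0$, take the infimum over $u$, and apply (5) and (c). ∎

## References

1. V. Anantharam and F. Baccelli, *Information-theoretic capacity and error exponents of stationary point processes under random additive displacements*, arXiv:1012.4924. Journal version: *Capacity and error exponents of stationary point processes under random additive displacements*, Adv. Appl. Probab. 47 (2015).
2. A. R. Barron, *The strong ergodic theorem for densities: generalized Shannon–McMillan–Breiman theorem*, Ann. Probab. 13 (1985).
3. I. Csiszár, *Linear codes for sources and source networks: error exponents, universal coding*, IEEE Trans. Inform. Theory 28 (1982).
4. K. R. Duffy, J. Li and M. Médard, *Capacity-achieving guessing random additive noise decoding*, IEEE Trans. Inform. Theory 65 (2019); arXiv:1802.07010.
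5. R. G. Gallager, *Low-Density Parity-Check Codes*, MIT Press, 1963.
6. R. G. Gallager, *A simple derivation of the coding theorem and some applications*, IEEE Trans. Inform. Theory 11 (1965).
7. R. G. Gallager, *The random coding bound is tight for the average code*, IEEE Trans. Inform. Theory 19 (1973).
8. T. S. Han, *Information-Spectrum Methods in Information Theory*, Springer, 2003.
9. M. K. Hanawal and R. Sundaresan, *Guessing revisited: a large deviations approach*, IEEE Trans. Inform. Theory 57 (2011); arXiv:1008.1977.
10. A. Ingber, R. Zamir and M. Feder, *Finite-dimensional infinite constellations*, IEEE Trans. Inform. Theory 59 (2013); arXiv:1103.0171.
11. G. Last and M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017.
12. H. K. Miyamoto, R. Combes and S. Yang, *Mismatched exponents for deterministic and randomised noise-guessing decoding*, arXiv:2606.26954 (2026).
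13. G. Poltyrev, *On coding without restrictions for the AWGN channel*, IEEE Trans. Inform. Theory 40 (1994).
14. Y. Polyanskiy, H. V. Poor and S. Verdú, *Channel coding rate in the finite blocklength regime*, IEEE Trans. Inform. Theory 56 (2010).
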